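\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,cite}
\allowdisplaybreaks[4]
\newcommand{\pa}{\partial}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\C}{\mathbb{C}}
\newtheorem{theorem}{Theorem}

\begin{document}

\title[Spectral decomposition of recursion operators]{Closed formulas and spectral decomposition of the recursion operators for KP, mKP and Harry-Dym Hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cheng, Wang and He constructed a formal recursion operator $\Phi$ for the $n$-reductions of the Kadomtsev-Petviashvili (KP), modified KP (mKP) and Harry-Dym hierarchies. We give closed formulas for its powers and its resolvent, and we diagonalize it up to a finite block. For every $n\geq2$ and every smooth periodic Lax operator with positive leading coefficient, $\Phi$ has compact resolvent on Bloch functions of any multiplier $\mu\neq1$. Its eigenvalues and Jordan blocks are determined by the monodromy, and its root vectors form a Riesz basis. All but finitely many of them are squared Floquet eigenfunctions. The lower coefficients may be complex, and no smallness, genericity or finite-gap assumption is made. As an application, squared eigenfunctions give the whole Bloch stability spectrum, for $\mu\neq1$, of the periodic waves of these hierarchies.
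\\
{\bf AMS classification (2020):} 37K10, 34L10, 35Q53, 37K45.
\end{abstract}
\maketitle

\section{Introduction}

Recursion operators, whose general notion is due to P.J. Olver \cite{olver}, serve two purposes in soliton theory. Their powers produce a hierarchy from a few seed flows. Their eigenfunctions, the so-called squared eigenfunctions, do for the linearized flows what exponentials do for equations with constant coefficients. There is a large literature on the construction of these operators \cite{so,gks,blaszak,cwh}, on the form of their nonlocal terms \cite{eor,mn,sergyeyev}, and on their eigenfunction expansions \cite{kaup,sachs,gy,ikk}. Here we treat the three questions together, for Lax operators of arbitrary order.

We work with the KP, mKP and Harry-Dym hierarchies \cite{kiso,ko}, labelled by $k=0,1,2$. Split the algebra of pseudo-differential operators as $g=g_{\geq k}\oplus g_{<k}$ according to the powers of $\pa=\pa_x$. The flows are
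\begin{equation}\label{lax}
L_{t_m}=[B_m,L],\qquad B_m=(L^m)_{\geq k},\qquad L=u_0\pa+u_1+u_2\pa^{-1}+\cdots,
\end{equation}
where $u_0=1$ for $k\leq1$ and $u_1=0$ for $k=0$. The $n$-reduction, $n\geq2$, is the condition
\begin{equation}\label{reduction}
\cL:=L^n=\sum_{j=k}^na_j\pa^j,\qquad a_n=u_0^n .
\end{equation}
It leaves $n-1$ independent fields $U=(u_{2-k},\dots,u_{n-k})^t$.

Extending a method of W. Strampp \& W. Oevel \cite{so}, J. Cheng, L. Wang \& J. He \cite{cwh} showed that in all three cases $U_{t_{m+n}}=\Phi(n)U_{t_m}$, with
\begin{equation}\label{cwh}
\Phi(n)=O(n)R(n)O(n)^{-1},\qquad R(n)=S(n)-T(n)M(n)^{-1}N(n),
\end{equation}
for certain matrices $O,S,T,M,N$ of differential operators. This result has two limitations. 1) The inversions must be carried out anew for each $n$. For the Harry-Dym $3$-reduction they already lead in \cite{cwh} to terms with five nested factors $\pa^{-1}$. 2) The operator is formal: it is given no domain, and its spectrum and eigenfunctions are not studied.

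Concerning 1), M. G\"urses, A. Karasu \& V.V. Sokolov \cite{gks} seek the recursion in the form $\cL_{t_{m+n}}=\cL_{t_m}\cL+[\cL,Q]$ and find the coefficients of $Q$ one after another. M. B{\l}aszak \cite{blaszak} does this for nonstandard Lax equations. It is also known, under general hypotheses, that powers of recursion operators are weakly nonlocal, that is, each term needs at most one $\pa^{-1}$ \cite{eor,mn,sergyeyev}.

Concerning 2), completeness of squared eigenfunctions is classical for decaying potentials on the line \cite{kaup,sachs}, also for generic systems of higher rank \cite{gy}. On the circle, the second order case is well studied \cite{mt,ikk,gz}. H.P. McKean \cite{mckean} treated third order operators with small coefficients, and I.M. Krichever \cite{krichever} proved a completeness theorem for finite-gap solutions of the KP equation. In the stability theory of periodic waves, completeness has been checked equation by equation, as J. Upsal \& B. Deconinck point out \cite{ud}; see \cite{bd,rodrigues} for KdV and \cite{dnls} for a recent case. We know of no periodic expansion theorem for the recursion operator with general $n$ and general potential.

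We remove both limitations, by one argument for all $n$ and all three hierarchies. The results are as follows.

1) Every power of $\Phi$, and its resolvent, is given by a closed formula without matrix inversions or nested integrations (Theorem \ref{th1}).

2) On an arbitrary smooth periodic background, $\Phi$ is an operator with compact resolvent on functions satisfying $f(x+1)=\mu f(x)$, $\mu\neq1$. We find its eigenvalues, Jordan blocks and determinant, and prove that its root vectors form a Riesz basis (Theorem \ref{th2}). This is the main result.

3) For a periodic stationary solution of any flow, squared eigenfunctions give the whole spectrum of the linearized equation on these functions (Theorem \ref{th3}).

Section 2 puts the linearized Lax equations in a convenient form. The closed formulas are derived in Section 3 and the spectral decomposition in Section 4. Section 5 treats the $2$- and $3$-reductions and periodic waves.

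\section{Lax Equations}

In this section we write a variation of $\cL$ as a commutator, and we collect the identities for squared eigenfunctions that will be needed. Juxtaposition means composition of operators, $P(f)$ is the result of applying a differential operator $P$ to a function $f$, and $D=d/dx$ acts on functions. We often use that $g_{\geq k}$ is closed under products and $g_{<k}$ under commutators.

Throughout, \emph{the coefficients of $\cL$ are smooth, complex valued and $1$-periodic, $u_0>0$, and $\mu=e^{\ii\kappa}\neq1$ with $\kappa\in\C$.} A function has multiplier $\mu$ if $f(x+1)=\mu f(x)$. Let $C^\infty_\mu$ and $H^s_\mu$ be the smooth and the Sobolev spaces of such functions. Then $D:H^{s+1}_\mu\to H^s_\mu$ is an isomorphism, with
\begin{equation}\label{Dinv}
D^{-1}f(x)=\frac1{\mu-1}\int_x^{x+1}f(y)\,dy .
\end{equation}
Let $\cV$ be the space of variations
\[
V=\delta\cL=\sum_{i=0}^{n-2}v_i\pa^{n+k-2-i},\qquad v_i\in C^\infty_\mu .
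\]
For an integer $s\geq n-2$, let $\cH^s=\bigoplus_{i=0}^{n-2}H_\mu^{s-i}$ be its completion.

For $X=\sum_{i\geq0}y_i\pa^{k-1-i}\in g_{<k}$, the operator $[X,\cL]$ has order at most $n+k-2$. Its coefficient of $\pa^{n+k-2-i}$ is
\begin{equation}\label{triangular}
-n\,u_0^{n+k-1-i}D\big(u_0^{i+1-k}y_i\big)+\sum_{j<i}O_{ij}(y_j),
\end{equation}
where $O_{ij}$ is a periodic differential operator of order at most $i-j+1$. Hence for each $V\in\cV$ there is a unique $X=X_V\in g_{<k}$ with coefficients in $C^\infty_\mu$ such that
\begin{equation}\label{XV}
[X,\cL]=V .
\end{equation}
By induction on $i$, the map $V\mapsto y_i$ is bounded from $\cH^s$ to $H_\mu^{s+1-i}$ for every $i\geq0$, and
\begin{equation}\label{iso}
V\mapsto(y_0,\dots,y_{n-2})\ \text{ extends to an isomorphism }\ \cH^s\to\cH^{s+1}.
\end{equation}

We now solve (\ref{XV}) in closed form. Define differential polynomials $p_r$ in $U$ and $u_0^{-1}$ by
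\begin{equation}\label{densities}
\pa=\sum_{r\geq-1}p_rL^{-r},\qquad p_{-1}=\frac1{u_0},\quad p_0=-\frac{u_1}{u_0},\quad p_1=-u_2,\ \dots
\end{equation}
These are the familiar conserved densities studied in \cite{wilson}. The variation of $L$ is $\delta L=[X,L]$, because both sides solve $\sum_{j=0}^{n-1}L^jZL^{n-1-j}=V$, which has at most one solution $Z$. Write $X=\sum_{r\geq1-k}f_rL^{-r}$ and vary (\ref{densities}):
\[
0=\sum_r(\delta p_r)L^{-r}+\sum_rp_r[X,L^{-r}]
=\sum_r(\delta p_r)L^{-r}+\sum_r(f_r\pa-\pa f_r)L^{-r}.
\]
Thus $Df_r=\delta p_r$, that is,
\begin{equation}\label{Xclosed}
X_V=\sum_{r\geq1-k}(D^{-1}\delta p_r)\,L^{-r}.
\end{equation}

Next consider a general flow, in a moving frame,
\begin{equation}\label{flow}
\cL_t=K:=[B,\cL],\qquad B=c\,\pa+\sum_mc_mB_m,
\end{equation}
where the sum is finite and $c,c_m$ are constants. Its linearization is $V_t=K'V$, where $K'V=[B,V]+[\delta B,\cL]$ is a matrix differential operator applied to $V$. We have $\delta B=[X,B]_{\geq k}$, since $[X,(L^m)_{<k}]$ and $[X,\pa]$ lie in $g_{<k}$. So along a solution of (\ref{flow}) the Jacobi identity gives
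\begin{equation}\label{linearized}
V_t-K'V=[\nabla X,\cL],\qquad \nabla X:=X_t-[B,X]_{<k}.
\end{equation}

We turn to squared eigenfunctions, in the form used in \cite{oc}. For any functions $\psi,\chi$ and any $P\in g_{\geq k}+\C\pa+\C$, put
\[
\psi\otimes\chi=\psi\pa^{-1}\chi\pa^k\in g_{<k},\qquad \tilde P=(\pa^kP\pa^{-k})^*,
\]
where $*$ is the formal adjoint, without complex conjugation. The operator $\tilde P$ is differential. Since $(Y\pa^k)_{<k}=Y_{<0}\pa^k$ for all $Y\in g$, we have
\begin{equation}\label{rules}
\big(P\,(\psi\otimes\chi)\big)_{<k}=P(\psi)\otimes\chi,\qquad
\big((\psi\otimes\chi)P\big)_{<k}=\psi\otimes\tilde P(\chi).
\end{equation}
Let $\cS_\lambda$ and $\tilde\cS_\lambda$ be the $n$-dimensional kernels of $\cL-\lambda$ and $\tilde\cL-\lambda$ on the line. The shift $x\mapsto x+1$ acts on them by the monodromies $\cM(\lambda)$ and $\tilde\cM(\lambda)$. In bases with fixed initial data at $x=0$, these are entire matrix functions. The eigenvalues $\rho_1,\dots,\rho_n$ of $\cM(\lambda)$ are the Floquet multipliers.

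For $\chi\in\tilde\cS_\lambda$, the operator $C_\chi=\pa^{-1}\chi\pa^k(\cL-\lambda)=a_n\chi\pa^{n+k-1}+\cdots$ lies in $g_{\geq k}$ by (\ref{rules}). For $\psi\in\cS_\lambda$ the function
\begin{equation}\label{pairing}
\langle\chi,\psi\rangle=C_\chi(\psi)
\end{equation}
has derivative zero, so (\ref{pairing}) is a shift invariant pairing.

Let $\lambda\neq0$. Then $D^k$ is injective on $\cS_\lambda$, and so maps it onto the kernel of the $n$th order operator $\pa^k\cL\pa^{-k}-\lambda$. Consequently an element of $g_{\geq k}$ of order at most $n+k-1$ is determined by its action on $\cS_\lambda$. In particular the pairing is nondegenerate, and $\tilde\cM$ has eigenvalues $1/\rho_a$. By continuity the last statement also holds at $\lambda=0$. Therefore
\begin{equation}\label{Delta}
\det(\cM\otimes\tilde\cM-\mu)=(1-\mu)^n\Delta(\lambda),\qquad
\Delta(\lambda):=\prod_{a\neq b}\Big(\frac{\rho_a}{\rho_b}-\mu\Big),
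\end{equation}
and $\Delta$ is entire.

Still for $\lambda\neq0$, take dual bases $\psi_a$ of $\cS_\lambda$ and $\chi_a$ of $\tilde\cS_\lambda$. Set $\psi_a^*=(-D)^k\chi_a$ and $G=(\cL-\lambda)^{-1}\in g$. The operator $\sum_a\psi_aC_{\chi_a}$ acts as the identity on $\cS_\lambda$. Hence it equals $1$ for $k=0$ and $\cL/\lambda$ for $k=1,2$, which means that
\begin{equation}\label{green}
\sum_a\psi_a\otimes\chi_a=\begin{cases}G,&k=0,\\ G+\lambda^{-1},&k=1,2.\end{cases}
\end{equation}
The part of negative order of (\ref{green}) is $\sum\psi_a\pa^{-1}\psi_a^*=G$. Applying (\ref{rules}) with $P=\pa^k$ gives $\sum\psi_a^{(k)}\pa^{-1}\chi_a=\pa^kG\pa^{-k}$. Both right hand sides begin with $a_n^{-1}\pa^{-n}$. Comparing coefficients and differentiating the resulting relations, we obtain
\begin{equation}\label{orth}
\begin{gathered}
\sum_a\psi_a^{(\alpha)}\psi_a^*=0\quad(\alpha\leq n-2),\qquad
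\sum_a\psi_a^{(n-1)}\psi_a^*=\frac1{a_n},\\
\sum_a\psi_a^{(k+\alpha)}\chi_a^{(\beta)}=0\quad(\alpha,\beta\geq0,\ \alpha+\beta\leq n-2).
\end{gathered}
\end{equation}

\section{Recursion Formulas}

In this section we compute the powers, the root vectors and the resolvent of the recursion operator. The flow $K_m=[B_m,\cL]$ equals $[X,\cL]$ with $X=-(L^m)_{<k}$, and the substitution $X\mapsto(X\cL)_{<k}$ changes $m$ into $m+n$. Accordingly we put, for $V\in\cV$ and $X=X_V$,
\begin{equation}\label{Phi}
\Phi V=[(X\cL)_{<k},\cL]=V\cL+[\cL,(X\cL)_{\geq k}].
\end{equation}
The first expression has order at most $n+k-2$ and the second lies in $g_{\geq k}$, so $\Phi V\in\cV$. The $i$th coefficient of $(X\cL)_{<k}$ is a combination of $y_0,\dots,y_{i+n}$ with smooth periodic coefficients. Hence $\Phi:\cH^{s+n}\to\cH^s$ is bounded.

This is the operator (\ref{cwh}). Indeed, in \cite{cwh} the matrix $O(n)$ sends the first $n-1$ coefficients of $-X$ to $\delta U$, and $R(n)$ sends them to the first $n-1$ coefficients of $-(X\cL)_{<k}$. The factor $M(n)^{-1}N(n)$ eliminates the further coefficients by means of $[X,\cL]_{<k}=0$. So $\Phi(n)$ is $\Phi$ in the coordinates $\delta U$. The passage from $\delta U$ to $(v_i)$ is triangular, with diagonal $nu_0^{n-1}$ and $(i,j)$ entry of order at most $i-j$. It is therefore an automorphism of every $\cH^s$.

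Along a solution of (\ref{flow}) we have
\[
\nabla(X\cL)_{<k}=\big((X\cL)_t-[B,X\cL]\big)_{<k}=\big((X_t-[B,X])\cL\big)_{<k}=\big((\nabla X)\cL\big)_{<k}.
\]
By (\ref{linearized}), this is the defining property of a recursion operator,
\begin{equation}\label{commute}
(\pa_t-K')\,\Phi=\Phi\,(\pa_t-K').
\end{equation}
Iterating (\ref{Phi}) gives $\Phi^dV=[(X\cL^d)_{<k},\cL]=V\cL^d+[\cL,(X\cL^d)_{\geq k}]$. Inserting (\ref{Xclosed}), we get
\begin{equation}\label{powers}
\Phi^dV=V\cL^d+\sum_{r=1-k}^{dn-k}\big[\cL,\,(D^{-1}\delta p_r)B_{dn-r}\big].
\end{equation}
Now $[\cL,fB_m]=-fK_m+[\cL,f]B_m$, and $[\cL,f]$ contains only derivatives of $f$. Moreover $\delta p_r=\gamma_r\,\delta U+D(\cdots)$, where the row $\gamma_r$ is the variational gradient of $p_r$. So in the coordinates $\delta U$,
\begin{equation}\label{tails}
\Phi(n)^d=(\text{a matrix differential operator})-\sum_{\substack{1-k\leq r\leq dn-k\\ n\nmid r}}U_{t_{dn-r}}\,D^{-1}\gamma_r .
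\end{equation}

We next find the smooth root vectors, that is, the eigenvectors and generalized eigenvectors. Fix $\lambda_0\in\C$ and $N\geq1$, and let $A=\C[\lambda]/(\lambda-\lambda_0)^N$. An element $V=\sum_{j<N}V_j(\lambda-\lambda_0)^j$ of $\cV\otimes_\C A$ solves $\Phi V=\lambda V$ exactly when $(\Phi-\lambda_0)V_j=V_{j-1}$, with $V_{-1}=0$. Thus $V\mapsto V_{N-1}$ identifies these solutions with $\ker(\Phi-\lambda_0)^N$. By (\ref{XV}) and (\ref{Phi}), they correspond to the $X\in g_{<k}$ with coefficients in $C^\infty_\mu\otimes_\C A$ such that
\begin{equation}\label{eigen}
\big(X(\cL-\lambda)\big)_{<k}=0,\qquad\big((\cL-\lambda)X\big)_{<k}=0 .
\end{equation}

To solve (\ref{eigen}), take the bases $\psi_a,\chi_b$ with fixed initial data and reduce them modulo $(\lambda-\lambda_0)^N$. The Wronskian matrix of the $\chi_b$ is invertible. So there are unique functions $f_b$ for which $X'=X-\sum f_b\otimes\chi_b$ has order less than $k-n$. By (\ref{rules}), the first equation says $X'(\cL-\lambda)=0$, that is, $X'=0$. The second then says $\cL(f_b)=\lambda f_b$. Hence $X=\sum c_{ab}\psi_a\otimes\chi_b$ with unique $c_{ab}\in A$. This $X$ has multiplier $\mu$ exactly when $(c_{ab})$ is annihilated by $\cM\otimes\tilde\cM-\mu$. Therefore
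\begin{equation}\label{kernel}
\ker\big((\Phi-\lambda_0)^N\ \text{on }\cV\big)\cong\ker\big(\cM\otimes\tilde\cM-\mu\ \text{ on }A^{n^2}\big).
\end{equation}

It remains to invert $\Phi-\lambda$. Call $\lambda$ \emph{regular} if $\lambda\neq0$, the multipliers $\rho_a$ are distinct, and $\Delta(\lambda)\neq0$. For regular $\lambda$, take dual bases in which $\psi_a$ has multiplier $\rho_a$ and $\chi_a$ has multiplier $1/\rho_a$. For $V\in\cV$, the function $\psi_a^*V(\psi_b)$ has multiplier $\mu\rho_b/\rho_a\neq1$. Using (\ref{Dinv}) with this multiplier, set
\[
w_{ab}=D^{-1}\big(\psi_a^*V(\psi_b)\big),\quad
Z=\sum_{a,b}w_{ab}\,\psi_a\otimes\chi_b,\quad
W=\sum_{a,b}w_{ab}\,[\psi_a\otimes\chi_b,\cL].
\]
Then $Z$ has coefficients in $C^\infty_\mu$. By (\ref{rules}), $W\in\cV$ and $(Z(\cL-\lambda))_{<k}=0$.

By (\ref{orth}), the operator $\sum_a(Dw_{ab})\pa^i\psi_a$ vanishes for $i\leq n-2$ and equals $V(\psi_b)/a_n$ for $i=n-1$. As in the variation of constants, this gives the operator identity
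\[
\cL\sum_aw_{ab}\psi_a=\sum_aw_{ab}\cL\psi_a+V(\psi_b).
\]
Since $V\in g_{\geq k}$ and $VG\in g_{<k}$, formulas (\ref{rules}) and (\ref{green}) now yield
\[
[Z,\cL]=W-\sum_bV(\psi_b)\otimes\chi_b=W-VG .
\]
Hence $X_W=Z+X_VG$ and $(X_W(\cL-\lambda))_{<k}=X_V$. That is, $(\Phi-\lambda)W=V$.

To estimate $W$, put $F_{\alpha\beta}=\sum_{a,b}w_{ab}\psi_a^{(\alpha)}\chi_b^{(\beta)}$. Then
\[
DF_{\alpha\beta}=F_{\alpha+1,\beta}+F_{\alpha,\beta+1}
+\sum_iv_i\Big(\sum_a\psi_a^{(\alpha)}\psi_a^*\Big)\Big(\sum_b\psi_b^{(n+k-2-i)}\chi_b^{(\beta)}\Big).
\]
By (\ref{orth}), $v_i$ occurs only if $\alpha\geq n-1$ and $\beta\geq i+1$, hence only if $i\leq\alpha+\beta-n$. Each $F_{\alpha\beta}$ is bounded in $L^2(0,1)$ by a multiple of $\|V\|_{\cH^s}$. Descending induction on $\alpha+\beta$, starting at $s+n+1$, gives the same bound in $H_\mu^{s+n+1-\alpha-\beta}$. By (\ref{triangular}), the $i$th coefficient of $W$ is a combination of the $F_{\alpha\beta}$ with $\alpha+\beta\leq i+1$. Thus $\|W\|_{\cH^{s+n}}\leq C\|V\|_{\cH^s}$.

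Finally, $\Phi-\lambda$ is injective on $\cV$ by (\ref{kernel}). So $V\mapsto W$ is its two-sided inverse on $\cV$, and by density on the completions. We have proved the following.

\begin{theorem}\label{th1}
For all $n\geq2$, $k=0,1,2$ and $d\geq1$, the power $\Phi^d$ is given by (\ref{powers}) and has the form (\ref{tails}). For regular $\lambda$, the map $\Phi-\lambda:\cH^{s+n}\to\cH^s$ is an isomorphism, and
\begin{equation}\label{resolvent}
(\Phi-\lambda)^{-1}V=\sum_{a,b=1}^nD^{-1}\big(\psi_a^*V(\psi_b)\big)\,\big[\psi_a\pa^{-1}\chi_b\pa^k,\cL\big].
\end{equation}
\end{theorem}

\textbf{Remark:} The derivation of (\ref{powers}) and (\ref{tails}) uses only the invertibility of $D$. These formulas therefore also hold for the formal operator (\ref{cwh}), with no periodicity assumed. For $d=1$, formula (\ref{powers}) gives the remainder $Q$ of \cite{gks,blaszak} explicitly. Formal inverses of recursion operators are known to arise from the adjoint action of the Lax pair \cite{marvan}, and (\ref{resolvent}) is an explicit analytic form of that idea.

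\section{Spectral Decomposition}

In this section we construct the eigenvectors with large eigenvalues, and show that finitely many root vectors complete them to a Riesz basis. By a Riesz basis we mean the image of an orthonormal basis under a bounded invertible operator. Put
\[
\omega=e^{2\pi\ii/n},\qquad\phi(x)=\int_0^x\frac{dy}{u_0(y)},\qquad\tau=\phi(1),\qquad\xi_l=\frac{\kappa+2\pi l}{\tau}.
\]

We first need Floquet solutions for large $\lambda=\zeta^n$. The method is Birkhoff's; compare \cite{bk}. Let $P=\sum_{j\leq n}b_j\pa^j$ be a smooth periodic differential operator with $b_n=u_0^n$. In the variables $Y_i=(u_0/\zeta)^i\psi^{(i)}$, $0\leq i\leq n-1$, the equation $P(\psi)=\zeta^n\psi$ reads
\begin{equation}\label{system}
DY=\big(\zeta u_0^{-1}\Pi+C_0+O(\zeta^{-1})\big)Y .
\end{equation}
Here $\Pi$ is the cyclic shift and $C_0$ is a diagonal matrix with trace $nh_x/h$, where
\[
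h=u_0^{(n-1)/2}\exp\Big(-\frac1n\int_0^x\frac{b_{n-1}}{b_n}\Big).
\]
The matrix $F=(\omega^{ic})_{0\leq i,c<n}$ diagonalizes $\Pi$, and all diagonal entries of $F^{-1}C_0F$ equal $h_x/h$. Because the eigenvalues of $\Pi$ are distinct, a periodic matrix $T$ can be chosen so that the substitution $Y=he^{\zeta\phi}F(1+\zeta^{-1}T)\eta$ removes the off-diagonal entries. Then
\[
D\eta_c=\zeta(\omega^c-1)u_0^{-1}\eta_c+\zeta^{-1}(E\eta)_c,\qquad0\leq c\leq n-1,
\]
where $E$ is periodic in $x$, and is bounded and holomorphic for large $\zeta$. We seek $\eta=\eta_0z$, with $z=(1,z_1,\dots,z_{n-1})^t$ periodic. The equations become $D\eta_0=\zeta^{-1}(Ez)_0\eta_0$ and
\begin{equation}\label{riccati}
Dz_c-\zeta(\omega^c-1)u_0^{-1}z_c=\zeta^{-1}\big((Ez)_c-z_c(Ez)_0\big),\qquad c\geq1 .
\end{equation}

Fix $\varepsilon=\frac12\operatorname{dist}(\kappa,2\pi\mathbb Z)>0$. For large $R$ let
\[
\cZ=\big\{|\zeta|>R:\ \operatorname{dist}\big((\omega^c-1)\tau\zeta,\,2\pi\ii\mathbb Z\big)>\varepsilon\ \text{ for }1\leq c\leq n-1\big\}.
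\]
This set is invariant under $\zeta\mapsto-\zeta$ and $\zeta\mapsto\bar\zeta$. For periodic $f$, the periodic solution of $Dz-\alpha u_0^{-1}z=f$ is
\[
z(x)=\frac1{1-e^{\alpha\tau}}\int_{x-1}^xe^{\alpha(\phi(x)-\phi(y))}f(y)\,dy .
\]
The kernel is at most $\max(1,|e^{\alpha\tau}|)/|1-e^{\alpha\tau}|$ in modulus. This is bounded uniformly for $\alpha=(\omega^c-1)\zeta$ with $\zeta\in\cZ$. So for large $R$, equation (\ref{riccati}) defines a contraction of the unit ball in the supremum norm. Its fixed point is $O(\zeta^{-1})$ and holomorphic in $\zeta$, and $\eta_0=1+O(\zeta^{-1})$ on $[0,1]$.

Apply this to $P=\cL$, and also to $P=(-1)^n\tilde\cL$ with $-\zeta$ in place of $\zeta$. In the second case $b_{n-1}=(n-k)Da_n-a_{n-1}$, so the product of the two factors $h$ is a constant multiple of $u_0^{k-1}$. From now on $h$ is the factor belonging to $\cL$. We obtain Floquet solutions $\psi(\zeta)\in\cS_{\zeta^n}$ and $\chi(\zeta)\in\tilde\cS_{\zeta^n}$, holomorphic on $\cZ$, such that uniformly on $[0,1]$
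\begin{equation}\label{asymp}
\begin{aligned}
D^i\psi(\zeta)&=(\zeta/u_0)^i\,h\,e^{\zeta\phi}\,\big(1+O(\zeta^{-1})\big),\\
D^i\chi(\zeta)&=(-\zeta/u_0)^i\,u_0^{k-1}h^{-1}e^{-\zeta\phi}\,\big(1+O(\zeta^{-1})\big).
\end{aligned}
\end{equation}
For $i<n$ this is the construction itself. For each fixed $i\geq n$ it follows by differentiating the equations. The multiplier of $\psi(\zeta)$ is
\[
\rho(\zeta)=\frac{h(1)}{h(0)}\,e^{\tau\zeta+\theta(\zeta)},\qquad\theta(\zeta)=O(\zeta^{-1})\ \text{holomorphic}.
\]
The terms of (\ref{pairing}) with the most derivatives are $a_n\sum_{i<n}(-1)^i\chi^{(i)}\psi^{(n+k-1-i)}$, so
\begin{equation}\label{nonzero}
\langle\chi(\zeta),\psi(\zeta)\rangle=n\zeta^{n+k-1}\big(1+O(\zeta^{-1})\big)\neq0 .
\end{equation}
Hence $\chi(\zeta)$ has multiplier $1/\rho(\zeta)$.

We can now determine the spectrum. Let $\zeta\to\infty$ along a ray on which the numbers $\operatorname{Re}\omega^c\zeta$ are distinct. All the $\omega^c\zeta$ then lie in $\cZ$, and each ratio of two different multipliers tends to $0$ or $\infty$. So regular values exist. The other values are zeros of a nonzero entire function, and form a discrete set.

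Regard $\Phi$ as an operator in $\cH^s$ with domain $\cH^{s+n}$, and fix a regular $\lambda_*$. By Theorem \ref{th1}, $\cR=(\Phi-\lambda_*)^{-1}$ gains $n\geq2$ derivatives, so it is of trace class. Every root vector lies in the range of all powers of $\cR$ and is therefore smooth. Let $(\lambda-\lambda_0)^{d_\nu}$ be the elementary divisors of $\cM\otimes\tilde\cM-\mu$ at $\lambda_0$. Then (\ref{kernel}) gives
\[
\dim\ker(\Phi-\lambda_0)^N=\sum_\nu\min(N,d_\nu).
\]
So the $d_\nu$ are the sizes of the Jordan blocks, and their sum is the order of vanishing of $\Delta$ at $\lambda_0$. By (\ref{system}) and Gronwall's inequality, $\Delta$ has order of growth at most $1/n<1$. Hadamard's factorization and Lidskii's theorem \cite{gk} give
\begin{equation}\label{determinant}
\det\big((\Phi-\lambda)(\Phi-\lambda_*)^{-1}\big)=\Delta(\lambda)/\Delta(\lambda_*).
\end{equation}

Next we construct the eigenvectors. For $1\leq j\leq n-1$ and $l\in\mathbb Z$, put $\zeta^0_{jl}=\ii\xi_l/(1-\omega^j)$. Three distinct points of a circle are not collinear. So for $a\in\{0,j\}$ and $c\notin\{0,j\}$, the number $(\omega^c-\omega^a)/(1-\omega^j)$ is not real, and the real part of $(\omega^c-\omega^a)\zeta^0_{jl}$ has the order of $|l|$. In the remaining case, $(1-\omega^j)\tau\zeta^0_{jl}=\ii(\kappa+2\pi l)$ is at distance $2\varepsilon$ from $2\pi\ii\mathbb Z$. Hence for large $|l|$ both $\zeta$ and $\omega^j\zeta$ lie in $\cZ$ whenever $\zeta$ lies in a disc of small fixed radius about $\zeta^0_{jl}$. By Rouch\'e's theorem, the equation
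\begin{equation}\label{quantization}
(1-\omega^j)\tau\zeta+\theta(\zeta)-\theta(\omega^j\zeta)=\ii(\kappa+2\pi l)
\end{equation}
has exactly one root $\zeta_{jl}$ in this disc, and $\zeta_{jl}=\zeta^0_{jl}+O(1/l)$. At this root $\rho(\zeta)/\rho(\omega^j\zeta)=\mu$. So
\begin{equation}\label{Vjl}
V_{jl}=(\ii\xi_l)^{-s-1}\big[\psi(\zeta_{jl})\,\pa^{-1}\chi(\omega^j\zeta_{jl})\,\pa^k,\ \cL\big]
\end{equation}
lies in $\cV$ and satisfies $\Phi V_{jl}=\zeta_{jl}^nV_{jl}$.

By (\ref{iso}), the formula $(JV)_i=u_0^{s+2-k}D^{s+1-i}y_i$, $0\leq i\leq n-2$, defines an isomorphism $J:\cH^s\to L^2(0,1)^{n-1}$. For $X=\psi\otimes\chi$ we have $y_i=(-1)^i\psi\chi^{(i)}$. So (\ref{asymp}) and the Leibniz rule give
\[
JV_{jl}=e_{jl}+O(1/l),\qquad e_{jl}=(1,q_j,\dots,q_j^{n-2})^t\,e^{\ii\xi_l\phi(x)},\qquad q_j=\frac{\omega^j}{1-\omega^j}.
\]
The $q_j$ are distinct, and $\phi/\tau$ is a diffeomorphism of $[0,1]$. Thus the $e_{jl}$ form a Riesz basis. Since $\sum l^{-2}$ converges, for large $l_0$ the operator sending $e_{jl}$ to $JV_{jl}$ for $|l|>l_0$, and fixing the other $e_{jl}$, is at distance less than $1$ from the identity. Therefore the $V_{jl}$ with $|l|>l_0$ form a Riesz basis of a closed subspace $\cH'\subset\cH^s$ of codimension $(n-1)(2l_0+1)$.

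The last step is a known supplement to Bari's theorem (see \cite{guo}), which we include. The subspace $\cH'$ is spanned by eigenvectors, so it is invariant under $\cR$ and under the resolvent of $\cR$. The range of $\cR$ is dense. Hence the induced map $\bar\cR$ on the finite-dimensional space $\cH^s/\cH'$ is onto, and its eigenvalues are nonzero. Integrate the resolvent of $\cR$ over small circles about these eigenvalues. The resulting Riesz projection has its range spanned by finitely many root vectors, and it induces the identity on $\cH^s/\cH'$. So there are root vectors whose classes form a basis of $\cH^s/\cH'$. This proves our main result.

\begin{theorem}\label{th2}
Let $n\geq2$ and $k=0,1,2$. Let $\cL$ have smooth complex $1$-periodic coefficients with $u_0>0$, let $\mu\in\C\setminus\{0,1\}$, and let $s\geq n-2$ be an integer. Then $\Phi$, with domain $\cH^{s+n}$, has compact resolvent in $\cH^s$, and the following hold.

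{\rm1)} Its eigenvalues are the $\lambda$ at which two Floquet multipliers have ratio $\mu$. The sizes of its Jordan blocks are the exponents of the elementary divisors of $\cM\otimes\tilde\cM-\mu$, and its determinant is (\ref{determinant}).

{\rm2)} For large $l_0$, the eigenvectors (\ref{Vjl}) with $1\leq j\leq n-1$ and $|l|>l_0$, together with $(n-1)(2l_0+1)$ further root vectors, form a Riesz basis of $\cH^s$. Thus $\Phi$ is similar to the direct sum of a finite matrix and a diagonal operator with entries
\[
\zeta_{jl}^n=(-1)^{n+j}\Big(\frac{\kappa+2\pi l}{2\tau\sin(\pi j/n)}+O(1/l)\Big)^n .
\]
\end{theorem}

In particular every $V\in\cH^s$ has an unconditionally convergent expansion $V=\sum_\lambda P_\lambda V$, where $-P_\lambda$ is the residue of (\ref{resolvent}) at the eigenvalue $\lambda$. Suppose that $\lambda\neq0$, that the multipliers at $\lambda$ are distinct, and that the denominators below do not vanish. Then (\ref{Dinv}) gives
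\begin{equation}\label{projection}
P_\lambda V=\sum_{\rho_a=\mu\rho_b}\frac{\int_0^1\psi_a^*V(\psi_b)\,dx}{\frac{d}{d\lambda}\log(\rho_a/\rho_b)}\,\big[\psi_a\pa^{-1}\chi_b\pa^k,\cL\big].
\end{equation}

\textbf{Remark:} The $n-1$ series of eigenvalues need not be separated. For even $n\geq4$, the series $j$ and $n-j$ have the same asymptotics. In such a situation perturbation theory of $\Phi$ alone gives convergence only after nearby terms are grouped. No grouping is needed above, because the eigenvectors come from the Lax equation.

\section{Applications}

We first write out (\ref{powers}) and (\ref{tails}) for $d=1$ in the cases computed in \cite{cwh}. Then we apply Theorem \ref{th2} to the linearized flows.

\medskip
2-REDUCTION

The two densities that enter (\ref{powers}), and the resulting operators, are
\begin{align*}
k=0:&\quad p_1=-u_2,\quad p_2=\tfrac12u_{2x},&\Phi(2)&=\tfrac14D^2+2u_2+u_{2x}D^{-1},\\
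k=1:&\quad p_0=-u_1,\quad p_1=\tfrac12(u_{1x}+u_1^2),&\Phi(2)&=\tfrac14D^2-u_1^2-u_{1x}D^{-1}u_1,\\
k=2:&\quad p_{-1}=u_0^{-1},\quad p_0=\tfrac12u_0^{-1}u_{0x},&\Phi(2)&=\tfrac14u_0^3D^3u_0D^{-1}u_0^{-2}.
\end{align*}
These are the classical operators. In each case the eigenvalues on $H^s_\mu$ are the roots of
\[
(\operatorname{tr}\cM(\lambda))^2=4\cos^2(\kappa/2)\,\det\cM(\lambda).
\]

\medskip
3-REDUCTION

We write $\equiv$ for equality up to a matrix differential operator. For $k=0$ the densities are $p_1=-u_2$, $p_2=-u_3$, $p_3=u_{3x}+\frac13u_{2xx}$, and
\[
\Phi(3)\equiv U_{t_2}D^{-1}(1,\ 0)+U_xD^{-1}(0,\ 1).
\]
For $k=1$ they are $p_0=-u_1$, $p_1=-u_2$, $p_2=u_1u_2+\frac13u_1^3+(u_2+\frac12u_1^2+\frac13u_{1x})_x$, and
\[
\Phi(3)\equiv U_{t_2}D^{-1}(0,\ 1)-U_xD^{-1}(u_2+u_1^2,\ u_1).
\]
For $k=2$ they are
\[
p_{-1}=\frac1{u_0},\qquad p_0=-\frac{u_1}{u_0},\qquad
p_1=\frac{3u_1^2+3u_1u_{0x}+u_{0x}^2}{3u_0}+u_{1x}+\frac13u_{0xx}.
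\]
The whole operator is
\[
\Phi V=V\cL+\big[\cL,\ (D^{-1}\delta p_{-1})B_4+(D^{-1}\delta p_0)\cL+(D^{-1}\delta p_1)B_2\big],
\]
and the nested integrations of \cite{cwh} reduce to two single ones:
\[
\Phi(3)\equiv U_{t_4}D^{-1}\Big(\frac1{u_0^2},\ 0\Big)
-U_{t_2}D^{-1}\Big(\frac{u_{0x}^2-3u_1^2}{3u_0^2}-\frac{3u_{1x}+2u_{0xx}}{3u_0},\ \frac{2u_1+u_{0x}}{u_0}\Big).
\]

\medskip
PERIODIC WAVES

Along a smooth periodic solution of (\ref{flow}), the monodromy $\cM(\lambda)$ changes by conjugation, so the spectrum of $\Phi$ is constant. By (\ref{commute}), the resolvent and the projections $P_\lambda$ commute with $\pa_t-K'$. Thus Theorem \ref{th2} expands every smooth solution of the linearized equation with multiplier $\mu$ into solutions that lie in the finite-dimensional root subspaces.

Now let the solution be stationary, $[B,\cL]=0$. This includes the travelling waves of every flow, for instance those of the good Boussinesq equation ($n=3$, $k=0$, $m=2$). Then $B$ acts on $\cS_\lambda$ and commutes with $\cM$. Let $(\rho_a,\Omega_a)$, $1\leq a\leq n$, be their joint eigenvalues. By (\ref{rules}), the operator $(1\otimes\chi)B-1\otimes\tilde B(\chi)$ is differential. Multiplying it on the right by $\cL-\lambda$ and applying the result to $\psi\in\cS_\lambda$, we find
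\begin{equation}\label{adjoint}
\langle\chi,B(\psi)\rangle=\langle\tilde B(\chi),\psi\rangle .
\end{equation}
So the joint eigenvalues of $\tilde\cM$ and $\tilde B$ on $\tilde\cS_\lambda$ are $(1/\rho_b,\Omega_b)$. This holds for $\lambda\neq0$ by duality, and for $\lambda=0$ by continuity.

By (\ref{commute}), $K'$ preserves each root subspace of $\Phi$. Every eigenspace of $K'$ in such a subspace contains an eigenvector of $\Phi$. By (\ref{linearized}) and (\ref{rules}), $K'$ acts on $\ker(\Phi-\lambda)\cong\ker(\cM\otimes\tilde\cM-\mu)$ as $B\otimes1-1\otimes\tilde B$. Hence its eigenvalues on the root subspaces form the set
\begin{equation}\label{Sigma}
\Sigma_\mu=\big\{\Omega_a(\lambda)-\Omega_b(\lambda):\ \lambda\in\C,\ \rho_a(\lambda)=\mu\rho_b(\lambda)\big\}.
\end{equation}

Outside a discrete set of $\zeta\in\cZ$ the multipliers are distinct, so $\psi(\zeta)$ and $\chi(\zeta)$ are eigenvectors of $B$ and $\tilde B$. By continuity this holds on all of $\cZ$. By (\ref{nonzero}) and (\ref{adjoint}) they have the same eigenvalue $\Omega(\zeta)$. Thus
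\begin{equation}\label{diagonal}
K'V_{jl}=\big(\Omega(\zeta_{jl})-\Omega(\omega^j\zeta_{jl})\big)V_{jl}.
\end{equation}
By Theorem \ref{th2}, the span of the root vectors is dense in $\cH^{s'}$ for every $s'\geq s$. It is therefore a core for the closure in $\cH^s$ of the differential operator $K'|_{\cV}$.

Finally, let $\cL$, $B$ and $\kappa$ be real. The function $\overline{\psi(\bar\zeta)}$ satisfies the same equation and the same asymptotics as $\psi(\zeta)$, so its pairing with $\chi(\zeta)$ is nonzero. Hence $\theta(\bar\zeta)=\overline{\theta(\zeta)}$ and $\Omega(\bar\zeta)=\overline{\Omega(\zeta)}$. The reflection $\zeta\mapsto\omega^{-j}\bar\zeta$ fixes $\zeta^0_{jl}$ and preserves (\ref{quantization}). By uniqueness of the root, $\omega^j\zeta_{jl}=\bar\zeta_{jl}$, and the eigenvalue in (\ref{diagonal}) is purely imaginary. We conclude as follows.

\begin{theorem}\label{th3}
Under the assumptions of Theorem \ref{th2}, let $\cL$ be a stationary solution of (\ref{flow}). The closure of $K'$ in $\cH^s$ is similar to the direct sum of a finite matrix and a diagonal operator, and its spectrum is the closure of the set (\ref{Sigma}).

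If $\cL$ and $B$ are real and $|\mu|=1$, the diagonal entries are purely imaginary. In this case there are only finitely many unstable modes, $K'$ generates a strongly continuous group, and for some constant $C$
\[
\|e^{tK'}\|\leq C(1+t)^Ce^{\sigma t}\quad(t\geq0),\qquad\sigma=\max\operatorname{Re}\Sigma_\mu .
\]
\end{theorem}

\textbf{Remark:} The value $\mu=1$ is excluded because $D$ has no inverse on periodic functions, so that (\ref{cwh}) does not define an operator on them. The constants above depend on $\mu$, and we claim no uniformity as $\mu\to1$.

\end{document}
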